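\documentclass{amsart}
\usepackage{amssymb,mathtools,mathrsfs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\CS}{\mathsf{CS}}
\newcommand{\machine}{\mathcal{C}}
\DeclareMathOperator{\Max}{Max}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title[Conditional states, and the identities of conditional expectation]{The algebraic theory of conditional states,\\ and the identities of conditional expectation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

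\begin{abstract}
States of MV-algebras are an algebraic form of expected values, and Kroupa and Marra showed that they are the models of a finite two-sorted equational theory. We determine how far the equational approach extends to conditioning and independence. Fix a finite pattern of $\sigma$-algebras, specified by inclusions and by conditional independence of pairs. We study the identities, in the MV-operations and the associated conditional expectations, that hold in all probability spaces. Our first main result is a completeness theorem. If the pattern has a least member, the finitary axioms for states together with four identities for countable joins imply every valid identity. Our second main result is a dichotomy for the finitary identities. They are decidable if no two incomparable members of the pattern have a common lower bound or are required to be conditionally independent. In every other case they are not recursively enumerable, so that no effective list of finitary axioms is complete. This already happens for one variable and the two partial integrals on the unit square. Moreover, no algorithm separates the identities that follow from the finitary axioms from those refuted by row and column averages of a finite $0$--$1$ matrix. Consequently, in contrast with the theory of a single state, no recursively axiomatised theory of independent products has a semisimple universal algebra of expectations, even over a single event. Finally, we deduce from the negative solution of Connes' embedding problem that, for a pattern of seven $\sigma$-algebras, there is an identity that holds in all finite probability spaces and fails in an infinite one.
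\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the equational laws of conditional expectation. The $[0,1]$-valued random variables on a probability space $(\Omega,\A,\mu)$ form an MV-algebra under $a\oplus b\coloneqq(a+b)\wedge1$ and $\neg a\coloneqq 1-a$. Each $\sigma$-algebra $\mathscr B\subseteq\A$ equips this algebra with an operator $\E[-\mid\mathscr B]$. The tower rule, Jensen's inequality for piecewise linear convex functions, and the interchange of iterated integrals are all identities in the resulting language. We ask whether such laws can be axiomatised, whether they can be decided, and whether finite probability spaces suffice to test them.

The algebraic counterpart of an expected value is a state \cite{Mundici95}. Kroupa and Marra \cite{KM} let states take values in arbitrary MV-algebras, and proved that they then form a finitely axiomatised two-sorted variety. They obtained the universal state of any MV-algebra, and showed that its codomain is semisimple, hence an algebra of real functions, when the algebra is locally finite. They offered these results as the beginning of a programme of universal constructions in probability theory. For one expectation that is never nested the picture is by now satisfactory. The corresponding logic is complete for real-valued states \cite{Flaminio21} and decidable \cite{FU}; see also \cite{LNS} on the two-sorted variety. Conditioning and independence, however, require several states that can be applied to one another's values. One such operator is an internal state in the sense of Flaminio and Montagna \cite{FM09,FM11}. Here we treat any finite number of them.

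In Section~\ref{s:variety} we define a \emph{pattern} $P$, which prescribes inclusions among finitely many $\sigma$-algebras and conditional independence of some pairs, and we attach to it a finitely axiomatised variety $\CS(P)$ of conditional states. Section~\ref{s:rep} represents its members by conditional expectations, up to infinitesimals. In Section~\ref{s:complete} we add four identities for countable joins, and prove that the resulting axioms are complete for probability spaces whenever $P$ has a least element (Theorem~\ref{t:complete}). This is our first main result.

The second part of the paper shows that an infinitary ingredient cannot be avoided, and locates exactly where it becomes necessary. Section~\ref{s:undec} treats two incomparable $\sigma$-algebras over a common smaller one. Theorem~\ref{t:machines} implies that every class of algebras between $\CS(P)$ and the finite product spaces has an undecidable equational theory. It also implies that the identities of
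\[
\Big(L^\infty([0,1]^2),\ +,\ -,\ \vee,\ 1,\ \textstyle\int_0^1-\,{\rm d}x,\ \int_0^1-\,{\rm d}y\Big),
\]
with variables ranging over the unit interval, are not recursively enumerable. The semisimplicity theorem of \cite{KM} therefore has no analogue for independent products, whichever effective set of finitary axioms one adopts (Corollary~\ref{c:universal}). In Section~\ref{s:dichotomy} we prove that this is the only obstruction. The outcome is our second main result, Theorem~\ref{t:dichotomy}, which says for each pattern whether its valid identities are decidable or not even recursively enumerable. In Section~\ref{s:finite} we show that conditional independence can also make finite probability spaces insufficient (Theorem~\ref{t:finite}).

Let us place these results among earlier ones. Theorem~\ref{t:complete} extends to conditional expectations the completeness theorems for $\sigma$-complete lattice-groups and Riesz MV-algebras \cite{Abbadini,DLL}. Infinitary completeness theorems for other probability logics are in \cite{Keisler,Meier,FMM}. Undecidability is known for first-order probability logic \cite{AH}, for probabilistic temporal logic \cite{CK}, for global consequence in modal \L ukasiewicz logic \cite{Vidal}, and for conditional independence implication \cite{Li}. Those problems allow exact premises or discontinuous tests, whereas our identities have no premises and every operation in them is Lipschitz. Closer to us is the theorem of Hatami and Norine on homomorphism densities \cite{HN}, which concerns integrals of products over many independent coordinates. We use two coordinates and no products. By comparison, for Boolean algebras with quantifiers in place of integrals the two-dimensional theory is decidable \cite{HMT}, and undecidability starts in dimension three \cite{Maddux}. Borrowed techniques are credited where they are used.

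We take MV-algebras and Mundici's equivalence $\Gamma,\Xi$ for granted \cite{Mundici86,CDM}. All lattice-groups are Abelian, and an MV-algebra $M$ is regarded as the unit interval of $\Xi M$. Relations between random variables hold almost everywhere, and sub-$\sigma$-algebras are understood modulo null sets.

\section{The variety of conditional states}\label{s:variety}

\begin{definition}[Patterns and systems]
A \emph{pattern} is a finite partially ordered set $P$ with a symmetric relation $\sim$. It is \emph{rooted} if it has a least element, which we then call $0$. A \emph{$P$-system of conditional states}, or \emph{$P$-system}, is an MV-algebra $M$ with operations $s_p\colon M\to M$, $p\in P$, that satisfy:
\begin{enumerate}[label=(S\arabic*)]
\item $s_p(a\oplus b)=s_pa\oplus s_p(b\wedge\neg a)$, \ $s_p\neg a=\neg s_pa$, \ and \ $s_p1=1$;
\item $s_p(s_pa\oplus s_pb)=s_pa\oplus s_pb$;
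\item $s_ps_qa=s_qs_pa=s_pa$ whenever $p\leq q$;
\item $s_ps_qa=s_qs_pa$ whenever $p\sim q$.
\end{enumerate}
The variety of $P$-systems is denoted $\CS(P)$.
\end{definition}

By \cite[Proposition 3.1]{KM}, (S1) holds exactly when $s_p$ is a state. By \cite[Lemma 2.2]{KM}, $s_p$ then extends uniquely to a positive unital endomorphism of the group $\Xi M$, for which we keep the same name. The image $M_p\coloneqq s_pM$ is the set of fixed points of $s_p$. It is a subalgebra of $M$, and $M_p\subseteq M_q$ for $p\leq q$. Thus each $s_p\colon M\to M_p$ is a state in the two-sorted sense which is also a retraction.

\begin{definition}[Probability models]
A \emph{probability model} of $P$ is a probability space $(\Omega,\A,\mu)$ with $\sigma$-algebras $\A_p\subseteq\A$, $p\in P$, such that $\A_p\subseteq\A_q$ for $p\leq q$, and such that $\E[-\mid\A_p]$ and $\E[-\mid\A_q]$ commute for $p\sim q$. We identify it with the $P$-system $\Gamma L^\infty(\mu)$, where $s_p\coloneqq\E[-\mid\A_p]$. The model is \emph{finite} if $\Omega$ is. An identity is \emph{valid} if it holds in all probability models of $P$.
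\end{definition}

Two conditional expectations commute precisely when their $\sigma$-algebras are conditionally independent given their intersection. Their product is then the conditional expectation onto that intersection.

The \emph{fork} $V$ is the pattern $\{0,1,2\}$ with $0<1$, $0<2$, and $\sim$ empty. A \emph{grid} is the probability model of $V$ on a finite set $I\times I$ with the uniform measure, in which $\A_1$ is generated by the rows, $\A_2$ by the columns, and $\A_0$ is trivial. So $s_1$ and $s_2$ average a matrix along its rows and its columns, and $s_1s_2=s_2s_1=s_0$.

It is easier to calculate in $\Xi M$ than in $M$. An \emph{$\ell$-term} is built from variables and $0,1,+,-,\vee,\wedge,s_p$; its variables always range over $M$. An \emph{MV-term} is a term in the language of $P$-systems.

\begin{lemma}\label{l:terms}
Given an $\ell$-term $\tau$, one can compute an MV-term in the same variables that equals $(\tau\vee0)\wedge1$ in every $P$-system.
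\end{lemma}
\begin{proof}
Call an $\ell$-term $\phi$ plain if it contains no $s_p$. For plain $\phi$, McNaughton's theorem gives an MV-term that agrees with $(\phi\vee0)\wedge1$ over $\R$, and hence over every unital lattice-group \cite{CDM}. It can be found by search, because equality of rational piecewise linear functions is decidable. If $|\phi|\leq n$ on the unit cube, then
\[
\phi=-n+\sum_{i=0}^{2n-1}\big((\phi+n-i)\vee0\big)\wedge1 ,
\]
so $\phi$ is an integer plus a sum of MV-terms. Now $s_p$ is additive and fixes the integers. By induction, therefore, every $\ell$-term equals a plain term applied to MV-terms. The first observation completes the proof.
\end{proof}

We may thus treat an inequality $\tau\leq0$ as an identity of $P$-systems. In probability models we also use \emph{rational terms}, in which rational scalars are allowed. Continuous piecewise linear functions with rational coefficients (\emph{PL functions}) on a cube are given by such terms. All operations are positively homogeneous, so a computable positive integer multiple of any rational term agrees with an $\ell$-term in all probability models. We call this \emph{clearing denominators}. For rooted $P$, an \emph{expectation term} is a lattice-group combination of constants and terms of the form $s_0\tau$. The values of an expectation $\ell$-term lie in $\Xi M_0\subseteq\Xi M$.

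\section{Conditional states, and conditional expectations}\label{s:rep}

In this section and the next, $P$ is rooted. For an MV-algebra $M$ we write $\Max M$ for the compact Hausdorff space of homomorphisms $M\to[0,1]$, and $\hat a$ for evaluation at $a$. By the Kroupa--Panti theorem \cite{Kroupa06,Panti}, every real-valued state of $M$ has the form $a\mapsto\int\hat a\,{\rm d}\mu$ for a Borel probability measure $\mu$ on $\Max M$. The following result is in the tradition of the order-theoretic characterisations of conditional expectation, such as \cite{Douglas}.

\begin{theorem}[Representation]\label{t:rep}
Let $M$ be a $P$-system and let $h\in\Max M_0$. There are a probability model of $P$ with $\A_0$ trivial, and a homomorphism of $P$-systems $k\colon M\to\Gamma L^\infty(\mu)$, such that $k(s_0a)$ is the constant $h(s_0a)$ for each $a\in M$.
\end{theorem}
\begin{proof}
The composite $\phi\coloneqq hs_0$ is a real-valued state of $M$, and $\phi s_p=\phi$ by (S3). Let $\mu$ be a measure on $\Omega\coloneqq\Max M$ that represents $\phi$, and put $k(a)\coloneqq\hat a$. Write $U_a\coloneqq\{\hat a>0\}$. Let $\A$ be generated by the sets $U_a$ with $a\in M$, and $\A_p$ by those with $a\in M_p$. Both generating families contain $\Omega$ and are closed under finite intersections. For $b\in M_p$ we have $\{\hat b>m/n\}=U_a$ with $a=((nb-m)\vee0)\wedge1\in M_p$. So $\hat b$ is $\A_p$-measurable. Likewise every $\hat b$ is $\A$-measurable.

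Let $g\in M$ and $a\in M_p$, and set $a_n\coloneqq na\wedge1\in M_p$. As $s_p$ is monotone and fixes $a_n$, we have $s_p(g\wedge a_n)\leq s_pg\wedge a_n$. Applying $\phi$ gives $\phi(g\wedge a_n)\leq\phi(s_pg\wedge a_n)$. The functions $\hat a_n$ increase to the indicator of $U_a$, so
\[
\int_{U_a}\hat g\,{\rm d}\mu\leq\int_{U_a}\widehat{s_pg}\,{\rm d}\mu .
\]
The same inequality for $\neg g$ shows that equality holds. By Dynkin's lemma it holds over every set in $\A_p$. Hence $k(s_pg)=\E[k(g)\mid\A_p]$.

The closed linear span of $k(M)$ in $L^1(\Omega,\A,\mu)$ contains the indicators of the sets $U_a$. By Dynkin's lemma again, it is the whole space. So (S4) passes from $k(M)$ to all of $L^\infty(\mu)$, and we have a probability model.

Finally, let $b\in M_0$. For integers $m$ and $n\geq1$, the element $|nb-m|$ lies in $\Xi M_0$, whence $\int|n\hat b-m|\,{\rm d}\mu=|nh(b)-m|$. Divide by $n$ and let $m/n$ tend to $h(b)$. This gives $\hat b=h(b)$ almost everywhere, and it follows that $\A_0$ is trivial.
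\end{proof}

\begin{corollary}\label{c:strict}
Let $\tau$ be an expectation $\ell$-term. Suppose that $\tau<0$ under every assignment in every probability model with $\A_0$ trivial. Then $\tau\leq0$ holds in $\CS(P)$.
\end{corollary}
\begin{proof}
Let $t\in\Xi M_0$ be a value of $\tau$ in a $P$-system $M$. By Theorem~\ref{t:rep}, $t$ is strictly negative modulo every maximal ideal of $\Xi M_0$. Every proper prime ideal lies in a maximal one, and the quotient by it is totally ordered. So $t$ is negative modulo every proper prime ideal, and $t\leq0$.
\end{proof}

\begin{remark}
Let $F$ be a free $P$-system. By Theorem~\ref{t:rep}, an element of $F_0$ that vanishes in all probability models lies in the radical of $F_0$. The converse holds because $L^\infty(\mu)$ is Archimedean. This is the analogue of \cite[Proposition 5.1]{KM}: for identities between expectations, the finitary axioms can miss only infinitesimals.
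\end{remark}

\section{The completeness theorem, with countable joins}\label{s:complete}

We add to the language one operation $\bigvee_n$ of countably infinite arity, and consider the following identities.
\begin{enumerate}[label=(K\arabic*)]
\item $\bigvee_nx_n=x_1\vee\bigvee_nx_{n+1}$.
\item $\bigvee_n(x_n\wedge y)\leq y$.
\item $s_0\bigvee_nx_n=\bigvee_ns_0(x_1\vee\dots\vee x_n)$.
\item $x\leq\bigvee_n(s_0x\oplus\dots\oplus s_0x)$, with $n$ summands in the $n$th term.
\end{enumerate}
A \emph{$\sigma$-system} is a $P$-system with such an operation. Identities (K1) and (K2) say that $\bigvee_nx_n$ is the least upper bound of the $x_n$. Identity (K3) is monotone convergence, and (K4) implies that $s_0x=0$ only if $x=0$. Every probability model is a $\sigma$-system under pointwise suprema. Terms are now well-founded and countably branching, so each has countably many subterms.

\begin{theorem}[Completeness]\label{t:complete}
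Let $P$ be a rooted pattern. An identity, finitary or not, holds in all probability models of $P$ if, and only if, it holds in all $\sigma$-systems. The same is true of implications from countably many equations to one equation.
\end{theorem}
\begin{proof}
Let $M$ be a $\sigma$-system, with an assignment that satisfies countably many given equations and falsifies $\alpha=\beta$. Let $a\in M$ be the value of $|\alpha-\beta|$. Then $s_0a\neq0$ by (K4).

By (K3), $N\coloneqq M_0$ is closed under countable joins. Hence it is semisimple \cite[Proposition 6.6.2]{CDM}, and the order of $\Xi N$ is the pointwise order on $\Max N$. In particular, $O\coloneqq\{h\in\Max N\mid h(s_0a)>0\}$ is a nonempty open set.

Consider any subterm $\bigvee_n\gamma_n$ of the equations involved. Let $b$ be its value, and $b_n$ the value of $\gamma_1\vee\dots\vee\gamma_n$. By (K3), the elements $c_n\coloneqq s_0b-s_0b_n$ decrease to $0$ in $N$, and therefore in $\Xi N$. So do the elements $mc_n$, for each fixed integer $m\geq1$. We claim that the closed set
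\[
C_m\coloneqq\{h\in\Max N\mid h(c_n)\geq1/m\text{ for all }n\}
\]
has empty interior. Otherwise, since the sets $\{\hat e>0\}$ with $e\in N$ form a base of the topology, some nonzero $e\in N$ vanishes outside $C_m$. But then $e\leq mc_n$ for all $n$, which is impossible.

There are countably many such sets $C_m$, as $m$ and the subterm vary. By Baire's theorem some $h\in O$ avoids all of them. Let $k\colon M\to\Gamma L^\infty(\mu)$ be given by Theorem~\ref{t:rep} for this $h$. For each subterm as above,
\[
\int\big(k(b)-k(b_n)\big)\,{\rm d}\mu=h(c_n)\longrightarrow0 ,
\]
so $k(b)=\sup_nk(b_n)$. By induction on terms, $k$ preserves the values of all the terms involved. The given equations therefore hold in the probability model. However, $\int k(a)\,{\rm d}\mu=h(s_0a)>0$, so $\alpha=\beta$ fails there. The other implication is clear.
\end{proof}

The choice of $h$ is the usual Rasiowa--Sikorski argument. The theorem implies that free $\sigma$-systems are subdirect products of systems of random variables. Taking the fork with $1\sim2$ and adding $s_1s_2x=s_0x$, it also yields a complete axiomatisation of two conditionally independent $\sigma$-algebras over $\A_0$; the added identity passes to the model by the density argument in Theorem~\ref{t:rep}.

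\section{The universal conditional states of a single event}\label{s:undec}

We now return to finitary terms, and work with the fork $V$. A \emph{machine} is a deterministic two-counter machine that starts with empty counters and has two halting states, called accepting and rejecting. A halting configuration is its own successor. We use two standard facts (see \cite{Minsky} for the simulation of Turing machines). The set of machines that accept is $\Sigma^0_1$-complete. No decidable set contains all the machines that reject and none of those that accept. The aim of this section is to prove:

\begin{theorem}\label{t:machines}
From a machine $\machine$ one can compute an expectation $\ell$-term $\tau_\machine(x)$, in one variable, with the following properties.
\begin{enumerate}
\item If $\machine$ accepts, then $\tau_\machine(x)>0$ for some $\{0,1\}$-valued $x$ in some grid.
\item If $\machine$ does not accept, then $\tau_\machine\leq0$ is valid.
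\item If $\machine$ rejects, then $\tau_\machine\leq0$ holds in $\CS(V)$.
\end{enumerate}
\end{theorem}

We shall let probability mass flow back and forth between rows and columns, which carry the successive configurations of $\machine$. An identity cannot forbid errors in this simulation; it can only charge for them, at a fixed rate. The point is to make the mass decay faster than errors can grow.

The first step is a standard simulation by a planar map, cf.\ \cite{KCG}. We use the maximum norm on $\R^2$. If $\machine$ has states $0,\dots,k-1$, the \emph{code} of the configuration with state $q$ and counters $m,n$ is
\[
\Big(\frac{2q+2^{-m}}{2k},\,2^{-n}\Big)\in[0,1]^2 .
\]

\begin{lemma}\label{l:pl}
One can compute an integer $L\geq2$ and $L$-Lipschitz PL maps $T\colon[0,1]^2\to[0,1]^2$ and $r^+,r^-\colon[0,1]^2\to[0,1]$ as follows. The map $T$ sends the code of each configuration to the code of its successor. On codes, $r^+$ and $r^-$ are the indicators of the accepting and the rejecting state.
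\end{lemma}
\begin{proof}
Consider the $4k$ pairwise disjoint compact boxes
\[
\big\{\big((2q+a)/2k,\,b\big)\bigm| a\in J,\ b\in J'\big\},\qquad J,J'\in\big\{[0,\tfrac12],\{1\}\big\}.
\]
The box that contains a code determines the state, and which counters are zero. On each box, a step of the machine is therefore an affine map into $[0,1]^2$: it changes $q$, and halves, keeps or doubles $a$ and $b$. The two indicators are constant on boxes. This defines four scalar functions on the union $B$ of the boxes, with a computable common Lipschitz constant $L\geq2$. Extend each such function $\psi$ by $u\mapsto\min_{w\in B}(\psi(w)+L\|u-w\|)$, and truncate to $[0,1]$. The extension is $L$-Lipschitz. It is a computable PL function, since on each box the minimum is a parametric linear programme.
\end{proof}

Let $u_0$ be the code of the initial configuration, and set
\[
u_i\coloneqq T^iu_0,\qquad\lambda\coloneqq\frac1{2L}\leq\frac14,\qquad c\coloneqq2^{-14},\qquad r\coloneqq r^+-r^- .
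\]
The function $W\coloneqq\sum_{i\geq0}\lambda^i\,r\circ T^i$ satisfies
\begin{equation}\label{eq:W}
W=r+\lambda\,W\circ T,\qquad|W|\leq2,\qquad|W(w)-W(w')|\leq4L\|w-w'\| .
\end{equation}
Indeed, the $i$th summand has Lipschitz constant at most $2L(\lambda L)^i=2L\cdot2^{-i}$. Moreover, $W(u_0)\leq0$ if $\machine$ does not accept, and $W(u_0)<0$ if $\machine$ rejects. The function $W$ will appear in the proof only, and not in the term.

For $j=1,\dots,4$, fix a PL function $\chi_j\colon[0,1]\to[0,1]$ that equals $1$ on $[\frac j8,\frac j8+\frac1{16}]$, and $0$ on $[\frac i8,\frac i8+\frac1{16}]$ for each $i\in\{0,\dots,4\}$ other than $j$. We define rational terms in the variable $x$:
\begin{align*}
\rho_j&\coloneqq\chi_j(s_1x),&\gamma_j&\coloneqq\chi_j(s_2x),\\
u&\coloneqq\big(1\wedge64\,s_1(x\wedge\gamma_{m})\big)_{m=3,4}\,,&
v&\coloneqq\big(1\wedge64\,s_2(x\wedge\rho_{m})\big)_{m=3,4}\,,\\
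f&\coloneqq x\wedge\big((\rho_1\wedge\gamma_2)\vee(\rho_2\wedge\gamma_1)\big),&
g&\coloneqq x\wedge\big((\rho_1\wedge\gamma_1)\vee(\rho_2\wedge\gamma_2)\big).
\end{align*}
Here $u$ and $v$ are the configurations carried by a row and by a column. The terms $f$ and $g$ are the flows from rows to columns and from columns to rows. Put $e\coloneqq s_1(f-\lambda g)$, and define the errors
\begin{gather*}
\Delta_1\coloneqq s_0(f\wedge\|v-Tu\|),\qquad
\Delta_2\coloneqq s_0|s_2(f-g)|,\qquad
\Delta_3\coloneqq s_0(g\wedge\|u-v\|),\\
\Delta_4\coloneqq s_0(|e|\wedge\|u-u_0\|),\qquad
\Delta_5\coloneqq|s_0e-c| .
\end{gather*}
With $a\odot b\coloneqq(a+b-1)\vee0$, our rational expectation term is
\[
\Phi\coloneqq s_0\Big(\big(f\odot r^+(u)\big)-\big(f\wedge r^-(u)\big)\Big)-4L(\Delta_1+\dots+\Delta_5).
\]

The next argument is the weak duality of discounted dynamic programming \cite[Chapter 6]{Puterman}. It may also be compared with the no-trade arguments for posterior beliefs in \cite{ABST}.

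\begin{lemma}\label{l:upper}
In every probability model of $V$, and for every $x$, we have $\Phi\leq c\,W(u_0)$.
\end{lemma}
\begin{proof}
We need only that $f,g$ take values in $[0,1]$, that $u,v$ take values in $[0,1]^2$, that $u$ is $\A_1$-measurable, and that $v$ is $\A_2$-measurable. Write $\E$ for $s_0$. For $a,b\in[0,1]$ we have $a\odot b\leq ab\leq a\wedge b$. So the first summand of $\Phi$ is at most
\[
\E[f\,r(u)]=\E[f\,W(u)]-\lambda\,\E[f\,W(Tu)] .
\]
By \eqref{eq:W} and the inequality $ab\leq a\wedge b$,
\begin{align*}
\E[f\,W(Tu)]&\geq\E[f\,W(v)]-4L\Delta_1,\\
\E[f\,W(v)]&\geq\E[g\,W(v)]-2\Delta_2,\\
\E[g\,W(v)]&\geq\E[g\,W(u)]-4L\Delta_3 .
\end{align*}
The second line uses $\E[(f-g)W(v)]=\E[s_2(f-g)\,W(v)]$. Since $\lambda\leq1$, we obtain
\[
\E[f\,r(u)]\leq\E[(f-\lambda g)W(u)]+4L(\Delta_1+\Delta_2+\Delta_3).
\]
Now $W(u)$ is $\A_1$-measurable and $|e|\leq1$, so
\[
\E[(f-\lambda g)W(u)]=\E[e\,W(u)]\leq W(u_0)\,\E e+4L\Delta_4\leq c\,W(u_0)+2\Delta_5+4L\Delta_4 .
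\]
The lemma follows.
\end{proof}

\begin{lemma}\label{l:lower}
If $\machine$ accepts, then $\Phi>0$ for some $\{0,1\}$-valued $x$ in some grid.
\end{lemma}
\begin{proof}
Suppose that $u_N$ is the code of an accepting configuration. Choose $n>N$ with $8L\lambda^n<\lambda^N$. Rows and columns will both be divided into classes $z$, $a_1$, $a_2$, $t_0,\dots,t_n$, with relative sizes
\[
w(z)=\tfrac{15}{16},\quad w(a_1)=w(a_2)=2^{-6},\quad w(t_i)=2^{-i-6}\ \ (i<n),\quad w(t_n)=2^{-n-5}.
\]
These add up to $1$. The \emph{type} of $z$ is $0$, that of $t_i$ is $1$ or $2$ as $i$ is even or odd, and that of $a_m$ is $m+2$. We prescribe the density $D(b,b')$ of ones in the block with row class $b$ and column class $b'$:
\begin{itemize}
\item $D(b,z)=D(z,b)\coloneqq2j/15$, where $j$ is the type of $b$;
\item $D(t_i,a_m)=D(a_m,t_i)$ is the $m$th coordinate of $u_i$;
\item for $0\leq i<n$,
\[
D(t_i,t_{i+1})\coloneqq\frac{c\lambda^i}{w(t_i)\,w(t_{i+1})},\qquad
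D(t_{i+1},t_{i+1})\coloneqq\frac{c\lambda^i}{w(t_{i+1})^2};
\]
\item all other densities are $0$.
\end{itemize}
The two displayed denominators are at least $2^{-2i-14}\geq c\lambda^i$. So all densities are rational numbers in $[0,1]$.

Let $K$ be a common denominator of the sizes and the densities. Take $I\coloneqq\{1,\dots,K\}\times\Z/K\Z$, and divide it into classes of the required sizes according to the first coordinate. If $(p,l)$ is in class $b$ and $(p',l')$ in class $b'$, let the corresponding entry of $x$ be $1$ exactly when $l+l'$ is one of the residues $1,\dots,KD(b,b')$. Then every row and every column of the block $(b,b')$ has density exactly $D(b,b')$.

A row or column of type $j$ receives the contribution $j/8$ to its average from the class $z$, and at most $1/16$ from the other classes. Hence $\rho_j$ and $\gamma_j$ are the indicators of the rows and of the columns of type $j$. It follows that $u=u_i$ on the rows of class $t_i$, and $v=u_i$ on the columns of class $t_i$. Further, $f$ is the indicator of the ones in the blocks $(t_i,t_{i+1})$, and $g$ is the indicator of the ones in the blocks $(t_{i+1},t_{i+1})$. In either block the ones have total measure $c\lambda^i$.

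Therefore $\Delta_1=\Delta_2=\Delta_3=0$. The function $e$ equals $c/w(t_0)$ on the rows of class $t_0$, equals $-c\lambda^n/w(t_n)$ on those of class $t_n$, and vanishes elsewhere. So $\Delta_4\leq c\lambda^n$ and $\Delta_5=c\lambda^n$. Since $r^-(u_i)=0$ for all $i$ and $r^+(u_N)=1$, the first summand of $\Phi$ is at least $c\lambda^N$. Thus $\Phi\geq c(\lambda^N-8L\lambda^n)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:machines}]
Obtain $\tau_\machine$ from $\Phi$ by clearing denominators. Item (1) is Lemma~\ref{l:lower}, and item (2) follows from Lemma~\ref{l:upper}. If $\machine$ rejects, Lemma~\ref{l:upper} bounds $\tau_\machine$ by a strictly negative constant in all probability models. Corollary~\ref{c:strict} then gives item (3).
\end{proof}

\begin{corollary}\label{c:essential}
Let $\mathsf K$ be a class of $V$-systems such that every grid embeds in a member of $\mathsf K$. The one-variable identities of $\mathsf K$ are undecidable. If $\mathsf K$ consists of probability models, they are $\Pi^0_1$-hard. The identities of $\Gamma L^\infty([0,1]^2)$ with its two partial integrals are $\Pi^0_1$-complete.
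\end{corollary}
\begin{proof}
The set of machines for which $\tau_\machine\leq0$ holds in $\mathsf K$ contains those that reject and none that accept. If $\mathsf K$ consists of probability models, it is exactly the set of machines that do not accept. For the last assertion put $s_0\coloneqq s_1s_2$. Grids embed in the unit square as step functions. Terms are continuous in the $L^1$-norm, so an identity that fails on the square fails for some rational matrix in some grid. Such failures can be enumerated.
\end{proof}

The universal state of the four-element Boolean algebra has a semisimple codomain, by \cite[Theorem 6.1]{KM}. With two independent sources of information the situation is quite different.

\begin{corollary}\label{c:universal}
Let $\mathsf W\subseteq\CS(V)$ be any variety that contains the grids and has a recursively enumerable set of axioms. Let $U$ be the algebra of $\mathsf W$ freely generated by one event, that is, by an element $x$ subject to $x\oplus x=x$. Then $U$ has an unsolvable word problem, and its algebra of expectations $U_0$ is not semisimple.
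\end{corollary}
\begin{proof}
Let $a_\machine\in U_0$ be the value of $(\tau_\machine(x)\vee0)\wedge1$. By Theorem~\ref{t:machines}, $a_\machine=0$ if $\machine$ rejects, and $a_\machine\neq0$ if $\machine$ accepts. This proves the first assertion. The set of machines with $a_\machine=0$ is recursively enumerable, while the set of machines that do not accept is not. So $a_\machine\neq0$ for some $\machine$ that does not accept. By Theorem~\ref{t:machines}(2) and Theorem~\ref{t:rep}, every homomorphism $U_0\to[0,1]$ sends this $a_\machine$ to $0$.
\end{proof}

\section{The patterns with a decidable theory}\label{s:dichotomy}

In this section $P$ need not be rooted. We call $P$ \emph{tame} if no two incomparable elements of $P$ have a common lower bound or are related by $\sim$. Finite filtrations are tame. So are finite families of unrelated $\sigma$-algebras, as long as the unconditional expectation is not in the language.

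\begin{theorem}[Dichotomy]\label{t:dichotomy}
Let $P$ be a pattern.
\begin{enumerate}
\item If $P$ is tame, its valid identities are decidable.
\item If $P$ is not tame, its valid identities are $\Pi^0_1$-hard, already in one variable, and so have no recursively enumerable axiomatisation. Moreover, the equational theory of $\CS(P)$ is undecidable.
\end{enumerate}
In particular, the valid identities of a rooted pattern have a recursively enumerable axiomatisation if, and only if, the pattern is a chain.
\end{theorem}

Every identity is equivalent to one of the form $\alpha=0$, with $\alpha$ an MV-term. We begin with a reduction to finite spaces.

\begin{lemma}\label{l:finite}
Suppose that $\sim$ relates only comparable elements. If $\alpha=0$ is not valid, then it fails in a finite probability model.
\end{lemma}
\begin{proof}
Fix a model and an assignment in which $\alpha\neq0$, and identify the subterms of $\alpha$ with their values. Given $\epsilon>0$, let $\A'_p\subseteq\A_p$ be the finite algebra generated by the functions $\lfloor s_qf/\epsilon\rfloor$, where $q\leq p$ and $f$ is a subterm. Let $\A'$ be generated by all the $\A'_p$ and the functions $\lfloor x/\epsilon\rfloor$, for the variables $x$ of $\alpha$. The non-null atoms of $\A'$ form a finite probability model. In it, assign $\E[x\mid\A']$ to $x$.

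This new value is within $\epsilon$ of $x$. Likewise $\E[f\mid\A'_p]=\E[s_pf\mid\A'_p]$ is within $\epsilon$ of $s_pf$. By induction, the new value of $\alpha$ is uniformly within $C\epsilon$ of the old one, where $C$ depends on $\alpha$ only. It is therefore nonzero for small $\epsilon$.
\end{proof}

For the next two lemmas let $P$ be tame. Adjoin a new top element $\top$. The elements above any $p\in P$ form a chain, so $p$ has a unique upper cover $p^+$ in $P\cup\{\top\}$. A \emph{local model} consists of the following data.
\begin{itemize}
\item A set $\Omega$, with partitions $\Pi_p$ into finite blocks for $p\in P\cup\{\top\}$. The blocks of $\Pi_\top$ are singletons, and $\Pi_{p^+}$ refines $\Pi_p$.
\item For each $p\in P$ and $B\in\Pi_p$, a probability vector $w_B$ on the blocks of $\Pi_{p^+}$ inside $B$. Zero entries are allowed.
\end{itemize}
Blocks are always considered together with their index $p$. Define a probability measure $\mu_B$ on each block by descending recursion: $\mu_B$ is the point mass for $B\in\Pi_\top$, and $\mu_B\coloneqq\sum_Cw_B(C)\mu_C$ otherwise. We evaluate terms by setting $s_pf\coloneqq\int f\,{\rm d}\mu_B$ on each $B\in\Pi_p$. A finite probability model without null points is a local model. In general, though, the measures $\mu_B$ need not come from a single measure on $\Omega$.

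\begin{lemma}\label{l:small}
Let $\alpha$ have $m$ subterms, and let $d$ be the depth to which the operators $s_p$ are nested in it. If $\alpha\neq0$ in a finite local model, then $\alpha\neq0$ in a local model with at most $(1+|P|(m+1)^{|P|})^d$ points.
\end{lemma}
\begin{proof}
Let $\alpha(\omega_0)>0$. By Carath\'eodory's theorem, we can replace each $w_B$ by a probability vector with at most $m+1$ nonzero entries, without changing any of the sums $\sum_Cw_B(C)\int f\,{\rm d}\mu_C$. Here $f$ ranges over the values of the subterms, and both $f$ and $\mu_C$ are those of the original model. By descending induction on $p$, the integrals $\int f\,{\rm d}\mu_B$ are unchanged. By induction on terms, so are the values of all subterms. Each $\mu_B$ is now supported by at most $(m+1)^{|P|}$ points.

Let $\Omega_0\coloneqq\{\omega_0\}$. Obtain $\Omega_{j+1}$ from $\Omega_j$ by adding the support of $\mu_B$ for every block $B$ that meets $\Omega_j$. Then $\Omega_d$ satisfies the stated bound. Restrict the partitions to $\Omega_d$. Keep $w_B$ when $\mu_B$ is supported in $\Omega_d$, and choose it arbitrarily otherwise. In the former case $\mu_B$ is unchanged, because every sub-block of positive weight is also in that case. By induction, a subterm of depth at most $j$ keeps its values on $\Omega_{d-j}$. So $\alpha(\omega_0)$ is unchanged.
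\end{proof}

The following unravelling is akin to Lipman's observation that a common prior places essentially no restriction on beliefs of bounded order \cite{Lipman}.

\begin{lemma}\label{l:unravel}
If $\alpha\neq0$ in a finite local model, then $\alpha=0$ is not valid.
\end{lemma}
\begin{proof}
Let $\alpha(\omega_0)>0$. The value depends continuously on the weights, so we may assume that they are all positive. Form the graph whose vertices are the blocks, in which $B\in\Pi_p$ is joined to each $C\in\Pi_{p^+}$ contained in it. Give this edge the weight $w_B(C)$, and say that it ascends from $B$ to $C$. Let $\mathcal T$ be the universal covering tree of the component of $\{\omega_0\}$. Its vertices inherit indices, and its edges inherit weights and directions.

Let $\widetilde\Omega$ be the set of vertices of $\mathcal T$ of index $\top$. From each of them there is exactly one descending path to a vertex of any given index $p$. Hence the vertices of index $p$ partition $\widetilde\Omega$: the block of a vertex consists of the points reached from it by ascending paths. This makes $\widetilde\Omega$ a local model. The covering map sends each block bijectively onto a block, and preserves the weights. By induction it preserves the values of terms, so $\alpha>0$ at a point $\widetilde\omega_0$ over $\omega_0$.

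Since $\mathcal T$ is a tree, there is a strictly positive function $\nu$ on its vertices with $\nu(C)=w_B(C)\,\nu(B)$ along every ascending edge. Then each $\mu_B$ is the normalised restriction of $\nu$ to the points of $B$. Let $d$ be the depth of $\alpha$. Let $\Omega'$ be the finite set of points that can be reached from $\widetilde\omega_0$ in at most $d$ steps, each within a block. With the restricted partitions and the normalised restriction of $\nu$, the set $\Omega'$ is a probability model of $P$. It contains all the blocks of the points reached in fewer than $d$ steps. As in Lemma~\ref{l:small}, the value $\alpha(\widetilde\omega_0)$ is unchanged, and $\widetilde\omega_0$ has positive measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dichotomy}]
(1) By Lemmas~\ref{l:finite}--\ref{l:unravel}, $\alpha=0$ is not valid if, and only if, it fails in a local model of computably bounded size. For each choice of $\Omega$ and of the partitions, the existence of suitable weights and of a suitable assignment is a first-order statement about the ordered field $\R$. It is decidable by Tarski's theorem.

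(2) Let $p_1,p_2$ be incomparable elements that witness the failure of tameness. Interpret $s_1,s_2$ as $s_{p_1},s_{p_2}$. If $p_1,p_2$ have a common lower bound $p_0$, interpret $s_0$ as $s_{p_0}$. Otherwise $p_1\sim p_2$, and we interpret $s_0$ as $s_{p_1}s_{p_2}$, which is a state that retracts $M$ onto the subalgebra $M_{p_1}\cap M_{p_2}$. In either case every $P$-system becomes a $V$-system, and every probability model of $P$ becomes a probability model of $V$.

Every grid arises in this way. Indeed, let $\A_p$ be generated by the rows if $p\geq p_1$, together with the columns if $p\geq p_2$; it is trivial if neither holds. The conditional expectations onto these four $\sigma$-algebras commute pairwise, so this is a probability model of $P$. Now apply Corollary~\ref{c:essential}, once to the probability models of $P$ and once to $\CS(P)$.

The last assertion holds because a rooted pattern is tame exactly when it is a chain.
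\end{proof}

\begin{remark}
When $\sim$ is empty, Lemma~\ref{l:finite} and Tarski's theorem show that the invalid identities are recursively enumerable. In case (2) the valid identities are then $\Pi^0_1$-complete. In case (1) we do not assert that (S1)--(S4) are complete, only that the valid identities form a decidable set.
\end{remark}

\section{Conditional independence, and finite probability spaces}\label{s:finite}

All the counterexamples used so far were finite. We now show that the hypothesis of Lemma~\ref{l:finite} cannot be dropped, so that infinite spaces are needed in Theorem~\ref{t:complete} even for finitary identities. Let $Q$ be the pattern that consists of a least element $0$ and six pairwise incomparable elements $p_1,p_2,p_3,q_1,q_2,q_3$, with $p_i\sim q_j$ for all $i,j$.

\begin{theorem}\label{t:finite}
There is an identity in two variables that holds in every finite probability model of $Q$, but is not valid.
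\end{theorem}

We rely on two known results. Write $\mathbb F$ for the free group of countably infinite rank.
\begin{enumerate}[label=(\alph*)]
\item The finite-dimensional representations of the full group C$^*$-algebra $C^*(\mathbb F\times\mathbb F)$ do not separate its points. By Kirchberg's work \cite{Kirchberg,Ozawa}, this follows from the negative solution of Connes' embedding problem by Ji, Natarajan, Vidick, Wright and Yuen \cite{MIP}.
\item Every unitary representation of a countable group on a separable Hilbert space is contained in the representation on complex $L^2(\mu)$ induced by some action that preserves a probability measure $\mu$. This is the Gaussian construction \cite[Appendix E]{Kechris10}.
\end{enumerate}
The use of (b) to turn (a) into a failure of finite approximation is familiar from the theory of weak containment of group actions, cf.\ \cite{Kechris12}.

\begin{proof}
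Let $H_0$ be the free product of three groups of order two, and $H\coloneqq H_0\times H_0$. Index the six generating involutions of $H$ by the nonzero elements of $Q$, with the $p_i$ in one factor and the $q_j$ in the other. The group $H$ contains $\mathbb F\times\mathbb F$, so $C^*(H)$ contains $C^*(\mathbb F\times\mathbb F)$. By (a), some nonzero element of $C^*(H)$ vanishes in every finite-dimensional representation. Approximating it, we find an element $a$ of the group algebra of $H$, with coefficients in $\mathbb Q+i\mathbb Q$, and a rational $\kappa>0$ with the following properties. We have $\|\pi(a)\|\leq\kappa$ for every finite-dimensional unitary representation $\pi$, and $\|\pi_0(a)\|>\kappa$ for some unitary representation $\pi_0$ on a separable space.

In any probability model of $Q$, the operators $2s_p-1$ are self-adjoint unitaries on complex $L^2(\mu)$. They satisfy the defining relations of $H$, and so give a unitary representation. For variables $x,y$, set
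\[
\xi\coloneqq(2x-1)+i(2y-1),\qquad D\coloneqq s_0\big(|a\xi|^2-\kappa^2|\xi|^2\big).
\]
The real and imaginary parts of $a\xi$ are rational terms. They are bounded by a constant that depends on $a$ only.

In a finite model, each non-null atom of $\A_0$ is a union of atoms of every $\A_p$. It therefore carries a finite-dimensional unitary representation of $H$. Hence $D\leq0$.

Now apply (b) to $\pi_0$. Let $\A_0$ be trivial, and for $p\neq0$ let $\A_p$ consist of the sets invariant under the involution $t_p$ with index $p$. Then $s_pf=(f+f\circ t_p)/2$. So we have a probability model of $Q$ whose associated representation contains $\pi_0$. Bounded functions are dense in $L^2(\mu)$. After rescaling one of them, we obtain $x,y$ for which $D$ is a constant $\eta>0$.

Choose a rational $\theta$ with $0<\theta<\eta/2$. The expression $D$ involves four squares of uniformly bounded real terms. Replace them with PL approximations, so as to obtain a rational term $D'$ with $|D'-D|\leq\theta$ in all models. Then $D'-\theta\leq0$ holds in all finite models and fails in the model just constructed. Clearing denominators and applying Lemma~\ref{l:terms} gives the required identity.
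\end{proof}

\section{Further research}
Theorem~\ref{t:dichotomy} separates the decidable patterns from the others, but says little about complexity. The bound in Lemma~\ref{l:small} is exponential, and one would like to know when this is unavoidable; see \cite{KS} for the complexity of related modal probability logics. Theorem~\ref{t:finite} suggests a second classification, of the patterns whose identities are determined by finite spaces. Its proof produces no explicit identity, and we do not know whether fewer $\sigma$-algebras would do. Finally, Theorem~\ref{t:complete} and Corollary~\ref{c:universal} indicate that universal constructions for conditioning and independence are best carried out in $\sigma$-systems. A duality theory for these would be a natural next step in the programme of \cite{KM}.

\end{document}
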